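\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fi}{\mathbb{F}}
\newcommand{\Gi}{\mathbb{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ca}{c\`adl\`ag}
\newcommand{\Var}{\operatorname{var}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Stricker's theorem for infinitely divisible semimartingales in general filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the infinitely divisible semimartingales that split, relative to their natural filtration, into a process with independent increments and a predictable process of finite variation. The criterion holds in every filtration generated by variables that are jointly infinitely divisible with the process. It extends a theorem of Basse-O'Connor and Rosi\'nski, which concerns the filtration of a driving random measure. For stochastically continuous semimartingales driven by jumps of infinite variation, it is a condition on the kernel alone. The proofs are based on adding a point to the underlying Poisson measure. As an application we give sharp conditions under which the semimartingale property does not depend on the filtration, and treat stable and Volterra processes. We also show that a convolution root of an infinitely divisible semimartingale need not be a semimartingale.
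\end{abstract}

\section{Introduction}

Semimartingales are the processes that can serve as stochastic integrators, and whether a process is one depends on the filtration. The property passes to any smaller filtration to which the process is adapted \cite{St77}. Thus $X=(X_t)_{t\ge0}$ is a semimartingale relative to some filtration exactly when it is one relative to its natural filtration $\Fi^X$.

We say that $X$ has a \emph{Stricker decomposition} relative to a filtration $\Fi=(\F_t)_{t\ge0}$ if
\begin{equation}\label{dec}
X_t=X_0+M_t+A_t,\qquad t\ge0,
\end{equation}
where $M$ and $A$ are adapted and \ca, $M_0=A_0=0$, the increment $M_t-M_s$ is independent of $\F_s$ for $s<t$, and $A$ is predictable and of finite variation. Stricker \cite{St83} proved that every centered Gaussian semimartingale has such a decomposition relative to $\Fi^X$. The choice of filtration matters already in this case. Gaussian moving average semimartingales are described by Knight \cite{Knight} for the filtration of the driving noise and by Jeulin and Yor \cite{JY} for the natural one, and the two classes differ; see also Cheridito \cite{Ch}.

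Basse-O'Connor and Rosi\'nski \cite{BR12} considered infinitely divisible processes
\begin{equation}\label{rep}
X_t=\int_{(-\infty,t]\times V}\phi(t,s,v)\,\Lambda(ds,dv),
\end{equation}
where $\Lambda$ is an independently scattered infinitely divisible random measure that vanishes on each slice $\{s\}\times V$, and the sections $\phi(\cdot,s,v)$ are \ca. Under an integrability condition on the drift, their main theorem states that $X$ is a semimartingale relative to the filtration $\Fi^\Lambda$ of $\Lambda$ if and only if it has a Stricker decomposition relative to $\Fi^\Lambda$ with
\begin{equation}\label{M}
M_t=\int_{(0,t]\times V}\phi(s,s,v)\,\Lambda(ds,dv).
\end{equation}
The published version \cite{BR16} allows $\Lambda$ to charge slices. It deduces Stricker's theorem in $\Fi^X$ for \emph{strictly representable} processes, those for which one can arrange that $\Fi^X=\Fi^\Lambda$, and gives two infinitely divisible semimartingales for which the theorem fails. Strict representability is hard to verify, and a process that is not an $\Fi^\Lambda$-semimartingale may still be an $\Fi^X$-semimartingale. The criteria of \cite{BP} also refer to the filtration of the noise, while results for all filtrations are available for particular models, such as square integrable fractional L\'evy processes \cite{BLS}. Two questions remain.
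\begin{enumerate}
\item[Q1.] Which infinitely divisible semimartingales have a Stricker decomposition in their natural filtration, and what is $M$?
\item[Q2.] When does the theorem of \cite{BR12} remain true with ``some filtration'' in place of $\Fi^\Lambda$?
\end{enumerate}

We answer Q1 with no assumption on the process, for a class of filtrations containing both $\Fi^X$ and $\Fi^\Lambda$. The non-Gaussian part of $X$ is a compensated sum of paths indexed by the points of a Poisson measure, and each path is born when it first affects the filtration. A Stricker decomposition exists if and only if these paths have no continuous quadratic variation, their jumps after birth are predictable, and each jump of $X$ at a fixed time is a predictable variable plus an independent one. Away from fixed times, $M$ must then consist of a Gaussian part and the jumps made at birth, as in \eqref{M}.

The idea of building $M$ from these jumps is due to \cite{BR12}. The argument there uses series representations and the martingale representation property of $\Fi^\Lambda$, which is not available in $\Fi^X$. We compare instead $X$ with the process obtained by adding one path to it. Such random translations come from the Mecke formula, and were studied for general infinitely divisible processes by Rosi\'nski \cite{Ro18}.

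Section~\ref{s-pre} sets up the framework. Section~\ref{s-main} contains the main result, Theorem~\ref{main}. Section~\ref{s-appl} addresses Q2, identifies the symmetric noises for which the answer is positive for all regular kernels, and gives examples. We do not obtain a deterministic test for the semimartingale property in $\Fi^X$ that covers all infinitely divisible processes. Example~\ref{roots} shows that no such test can be invariant under multiplication of the L\'evy--Khintchine triplet by a constant, as the usual integral tests are.

\section{Preliminaries}\label{s-pre}

Let $(U,\mathcal U,n)$ be a $\sigma$-finite measure space with $\mathcal U$ countably generated. Let $N$ be a Poisson random measure on $U$ with intensity $n$, and let $\gamma=(\gamma_i)$ be an independent sequence of i.i.d.\ standard normal variables. We work on the canonical space $(\Omega,\P)$ of $(\gamma,N)$. A random variable is \emph{linear} if it has the form
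\[
\xi=b+\sum_i h_i\gamma_i+\int_U f(u)\big[N(du)-\1_{\{|f(u)|\le1\}}n(du)\big],
\]
with $b\in\R$, $h\in\ell^2$ and $\int f^2\wedge1\,dn<\infty$. We call $f$ its kernel. Linear variables are jointly infinitely divisible. Conversely, every countable jointly infinitely divisible family has the law of a family of linear variables \cite[Section~2]{Ro18}.

A filtration $\Fi$ is \emph{linear} if there are linear variables $\xi_j$, $j\ge1$, with kernels $f_j$, and times $r_j\ge0$, such that $\Fi$ is the smallest filtration satisfying the usual conditions in which each $\xi_j$ is $\F_{r_j}$-measurable. The \emph{birth time} of $u\in U$ is
\[
\beta(u)=\inf\{r_j: f_j(u)\ne0\}.
\]
Let $\Gi$ be the usual augmentation of $\sigma(\gamma,N|_{\{\beta\le t\}})$, $t\ge0$. It is a linear filtration with the same birth time, and it contains $\Fi$.

Throughout, $\Fi$ is a linear filtration and $X$ is an adapted \ca\ process such that $X_r$ is linear for rational $r$. This covers every \ca\ infinitely divisible process with its natural filtration, which is generated by the $X_r$. It also covers \eqref{rep} with $\Fi=\Fi^\Lambda$. In the notation of \cite{RR,BR12}, $\Lambda$ has control measure $\kappa$, Gaussian variances $\sigma^2(s,v)$ and L\'evy measures $\rho_{(s,v)}$. We then take $u=(s,v,x)$ with $x\neq0$ and $n(du)=\rho_{(s,v)}(dx)\kappa(ds,dv)$, and $\beta(u)=s_+=s\vee0$. We always set $\phi(t,s,v)=0$ for $t<s$.

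Let $U_0$ be the set of finitely supported rational sequences. Let $\bar n$ be a probability on the disjoint union $U\cup U_0$ that is equivalent to $n$ on $U$ and charges every point of $U_0$. Define commuting \emph{shifts} of $\Omega$ by
\[
\tau_u(\gamma,N)=(\gamma,N+\delta_u),\quad u\in U,\qquad\quad \tau_u(\gamma,N)=(\gamma+u,N),\quad u\in U_0 .
\]
We choose versions of random variables that are measurable before completion, and ``a.e.'' refers to $\P\otimes\bar n$ unless stated otherwise. The Mecke formula \cite[Theorem~4.1]{LP} states that, for measurable $F\ge0$,
\begin{equation}\label{mecke}
\E\int_U F(\omega,u)\,N(du)=\int_U\E F(\tau_u\omega,u)\,n(du).
\end{equation}
It follows that the image of $\P\otimes\bar n$ under $(\omega,u)\mapsto\tau_u\omega$ is absolutely continuous with respect to $\P$. Hence almost sure statements, convergence in probability and boundedness in probability are preserved by composition with $\tau_u$. We refer to this as \emph{transfer}.

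A linear variable satisfies $\xi\circ\tau_u=\xi+f(u)$ a.e., where $f(u)=\sum h_iu_i$ on $U_0$. Apply this to the $X_r$ and put $\varphi_u=X(\tau_u\omega_0)-X(\omega_0)$ for a typical $\omega_0$. We obtain a measurable family of \ca\ functions such that
\[
X\circ\tau_u=X+\varphi_u\qquad\text{a.e.}
\]
For \eqref{rep} we have $\varphi_{(s,v,x)}=x\phi(\cdot,s,v)$. An $\F_r$-measurable variable is a.s.\ a function of $(\xi_j:r_j\le r')$ for each $r'>r$, so it is unchanged by a.e.\ shift with $\beta(u)>r$. In particular, $\varphi_u=0$ on $[0,\beta(u))$ for $n$-a.e.\ $u\in U$.

\begin{lemma}\label{shift}
Let $F$ be a finite random variable.
\begin{enumerate}[\rm(i)]
\item If $F\circ\tau_u=F$ a.e., then $F$ is a.s.\ constant.
\item If $F\ge0$ and $F\circ\tau_u=F+g(u)$ a.e.\ with $g\ge0$, then $F=F_0+\int_U g\,dN$ a.s.\ for a constant $F_0\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Poincar\'e inequality \cite[Theorem~18.7]{LP} bounds the variance of a function $H$ of $N$ by $\int\E(H\circ\tau_u-H)^2\,n(du)$. Applied to $\arctan F$ given $\gamma$, it shows that $F$ is a function of $\gamma$. By invariance under $U_0$, this function does not depend on any finite set of coordinates. Kolmogorov's zero--one law completes the proof.

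(ii) For $u\in U_0$ we have $g(u)+g(-u)=0$, so $g(u)=0$. Let $E\subset U$ with $n(E)<\infty$. The variable $F_E=F-\int_Eg\,dN$ is invariant under a.e.\ shift from $E$. By the same inequality it is a function of $(\gamma,N|_{E^c})$. It is thus independent of the event $\{N(E)=0\}$, which has positive probability and on which $F_E\ge0$. Hence $F_E\ge0$ a.s. Letting $E\uparrow U$, we find that $F-\int_Ug\,dN$ is finite and nonnegative, and (i) applies to it.
\end{proof}

Let $J=\{t>0:\P(\Delta X_t\ne0)>0\}$, a countable set. Let $\mu$ and $\mu_u$ be the jump measures of $X$ and $\varphi_u$, restricted to times outside $J$.

\begin{lemma}\label{jumps}
Almost surely, $\mu=\int_U\mu_u\,N(du)$.
\end{lemma}

\begin{proof}
For fixed $u$, the jump times of $\varphi_u$ outside $J$ form a countable deterministic set, on which $X$ a.s.\ does not jump. So $\mu\circ\tau_u=\mu+\mu_u$ a.e. Let $B=(a,b]\times I$, where $I$ is an interval bounded away from $0$. By Lemma~\ref{shift}(ii), $\mu(B)=m(B)+\int\mu_u(B)\,N(du)$ for a constant $m(B)$, which is a nonnegative integer and is additive in $(a,b]$. If $m(B)\ge1$, bisection gives nested intervals shrinking to a point, each of which a.s.\ carries an atom of $\mu$. Then $\mu$ has an atom at a fixed time, contrary to the definition of $J$.
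\end{proof}

Thus each jump of $X$ outside $J$ is the jump of exactly one path $\varphi_u$, with $u$ a point of $N$. We call it a \emph{birth jump} if it occurs at time $\beta(u)$, and a \emph{late jump} otherwise. The late jumps form the process
\[
L_t=\1_{\{t\notin J\}}\int_U\1_{\{\beta(u)<t\}}\,\Delta\varphi_u(t)\,N(du).
\]
The birth jumps form a Poisson random measure $\mu^b\le\mu$, an image of $N$. Its intensity $\nu^b$ charges no fixed time and is its $\Gi$-compensator. If $\sum_{s\le t}(\Delta X_s)^2<\infty$ for all $t$, then $\int_{(0,t]\times\R}z^2\wedge1\,d\nu^b<\infty$, and
\[
Z_t=\int_{(0,t]\times\R}z\,\big[\mu^b(ds,dz)-\1_{\{|z|\le1\}}\nu^b(ds,dz)\big]
\]
is a $\Gi$-semimartingale with independent increments.

We use \cite{JS} for semimartingale theory. In particular, a semimartingale starting at $0$ has independent increments relative to $\Fi$ if and only if its characteristics are deterministic \cite[II.4.15]{JS}. The continuous martingale part of $X$ is denoted by $X^c$. For an interval $[r,t]$, let $Q_k(x,y)=\sum_i(x(t_i)-x(t_{i-1}))(y(t_i)-y(t_{i-1}))$, where $(t_i)$ divides $[r,t]$ into $2^k$ equal parts, and let $Q_k(x)=Q_k(x,x)$.

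\section{Infinitely divisible semimartingales}\label{s-main}

\begin{theorem}\label{main}
Let $X$ be a semimartingale relative to the linear filtration $\Fi$. Then $X$ has a Stricker decomposition relative to $\Fi$ if and only if the following three conditions hold.
\begin{enumerate}
\item[\rm(Q)] On every interval $[0,t]$, $Q_k(\varphi_u)\to\sum_{s\le t}(\Delta\varphi_u(s))^2$ in $n$-measure on sets of finite measure.
\item[\rm(P)] The process $L$ of late jumps is $\Fi$-predictable.
\item[\rm(F)] For each $t\in J$, $\Delta X_t$ is the sum of an $\F_{t-}$-measurable variable and a variable independent of $\F_{t-}$.
\end{enumerate}
In this case $\sum_{s\le t}|L_s|<\infty$ a.s.\ for all $t$, and in every Stricker decomposition $\Delta M=\Delta Z$ outside a countable deterministic set of times. If $X$ is moreover continuous in probability, then $X^c$ is Gaussian and
\begin{equation}\label{form}
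M=X^c+Z+g
\end{equation}
for a deterministic function $g$ of finite variation.
\end{theorem}

\begin{remark}
In the setting of \cite{BR12}, with $\Fi=\Fi^\Lambda$, all three conditions hold automatically; see Corollary~\ref{full}. For a Gaussian process in its natural filtration, (Q) and (P) are void and (F) follows by regression. So Theorem~\ref{main} contains the existence of the decomposition in both \cite{BR12} and \cite{St83}. If $X$ is continuous in probability and $X^c=0$, then \eqref{form} shows that $(X,M,A)$ is jointly infinitely divisible.
\end{remark}

\begin{remark}
None of the conditions can be omitted when $\Fi=\Fi^X$. A Poisson number of independent Brownian motions \cite[Example~1.2]{BR16} has a sum that violates only (Q). The process of \cite[Example~1.1]{BR16} violates only (F). The length of an initially empty $M/M/\infty$ queue violates only (P).
\end{remark}

\begin{example}
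At fixed times, $M$ need not come from birth jumps. Let $E_1,E_2$ be independent standard exponential variables, and put $X_t=E_1-E_2$ for $t<1$ and $X_t=E_1$ for $t\ge1$. In $\Fi^X$ all paths are born at time $0$. However, $\Delta X_1=X_0^-+E_1\wedge E_2$, and $E_1\wedge E_2$ is independent of $X_0$. Thus $X$ has a Stricker decomposition with $A_1=X_0^-$, a nonlinear function of $X_0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Step~1 treats the continuous martingale part, Step~2 proves sufficiency, and Steps~3--5 prove necessity.

\medskip
\emph{Step 1}: Let $C=\langle X^c\rangle$. Using only the semimartingale property, we show that there are functions $q(t)$ and $c(t,u)$, continuous and nondecreasing in $t$ and vanishing at $0$, such that on each $[r,t]$
\begin{equation}\label{qv1}
Q_k(\varphi_u)\to c(t,u)-c(r,u)+\sum_{r<s\le t}(\Delta\varphi_u(s))^2\quad\text{in $\bar n$-measure,}
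\end{equation}
and
\begin{equation}\label{qv2}
C_t\circ\tau_u=C_t+c(t,u)\ \text{ a.e.},\qquad C_t=q(t)+\int_Uc(t,u)\,N(du)\ \text{ a.s.}
\end{equation}

Sums below are over $s\in(r,t]$. We have $Q_k(X)\to C_t-C_r+\sum(\Delta X_s)^2$ in probability. By transfer,
\[
Q_k(X+\varphi_u)\to(C_t-C_r)\circ\tau_u+\sum(\Delta X_s+\Delta\varphi_u(s))^2
\]
in $\P\otimes\bar n$-probability, and the limit is finite. In particular $\sum(\Delta\varphi_u(s))^2<\infty$ for a.e.\ $u$. For such $u$, $Q_k(X,\varphi_u)=\int_r^tH^k\,dX$, where $H^k=\varphi_u(t_i)-\varphi_u(t_{i-1})$ on $(t_{i-1},t_i]$. These integrands are deterministic and uniformly bounded, and they converge pointwise to $\Delta\varphi_u$. By dominated convergence for stochastic integrals, $Q_k(X,\varphi_u)\to\sum\Delta\varphi_u(s)\Delta X_s$ in probability. Expanding the square, we get
\[
Q_k(\varphi_u)\to(C_t-C_r)\circ\tau_u-(C_t-C_r)+\sum(\Delta\varphi_u(s))^2 .
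\]
The left side does not depend on $\omega$, so neither does the right side. Putting $c(t,u)=C_t(\tau_u\omega_0)-C_t(\omega_0)$ for a typical $\omega_0$, we obtain \eqref{qv1} and the first identity in \eqref{qv2}, with $c$ continuous in $t$. Every \ca\ function $x$ satisfies $\liminf Q_k(x)\ge\sum(\Delta x(s))^2$, so $c(\cdot,u)$ is nondecreasing for a.e.\ $u$. Lemma~\ref{shift}(ii), applied to $C_t-C_r$, gives the second identity, with $0\le q(t)-q(r)\le C_t-C_r$.

It follows that (Q) holds if and only if $c(\cdot,u)=0$ for $n$-a.e.\ $u$, that is, if and only if $C$ is deterministic.

\medskip
\emph{Step 2}: Assume (Q), (P) and (F). Let $h(z)=z\1_{\{|z|\le1\}}$, and let $B$ be the first characteristic of $X$ for this truncation. Then $\Delta B$ is the predictable projection of $h(\Delta X)$. Since $L$ is predictable and $\Delta X=L$ on $\{L\ne0\}$, we have $h(L)=\1_{\{L\ne0\}}\Delta B$. Hence $\sum_{s\le t}|L_s|<\infty$.

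For $s\in J$ write $\Delta X_s=a_s+\eta_s$, where $a_s$ is $\F_{s-}$-measurable and $\eta_s$ is independent of $\F_{s-}$ and has median $0$. The $\eta_s$ are independent. Put $\psi(z)=z^2\wedge1$ and sum over $s\in J\cap(0,t]$. The choice of median gives $\psi(a_s)\le2\E[\psi(\Delta X_s)\,|\,\F_{s-}]$. The right side is a.s.\ summable, because the compensator of the jumps of $X$ integrates $\psi$. Thus $\sum a_s^2<\infty$ and $\sum\eta_s^2<\infty$ a.s., and by independence $\sum\E\psi(\eta_s)<\infty$. The elementary bound
\[
|h(x+y)-h(x)-h(y)|\le12\,(\psi(x)+\psi(y))
\]
now yields $\sum|\Delta B_s-h(a_s)-\E h(\eta_s)|<\infty$, and so $\sum|a_s+\E h(\eta_s)|<\infty$. After moving the constant $\E h(\eta_s)$ from $\eta_s$ to $a_s$, we may assume that $\sum|a_s|<\infty$.

The process $A'_t=\sum_{s\le t}L_s+\sum_{s\in J,\,s\le t}a_s$ is predictable and of finite variation. The jumps of the semimartingale $X'=X-A'$ are the birth jumps and the $\eta_s$. As $\Fi\subset\Gi$, the $\Fi$-compensator of $\mu^b$ is $\nu^b$. So the third characteristic of $X'$ is deterministic, and therefore so are the jumps of its first characteristic. Its second characteristic is deterministic by Step~1. Let $A''$ be the continuous part of its first characteristic. Then $M=X'-X_0-A''$ has deterministic characteristics, and \eqref{dec} holds with $A=A'+A''$.

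\medskip
\emph{Step 3}: Conversely, assume \eqref{dec}. Condition (F) is immediate. The semimartingale $M$ has deterministic characteristics and $M^c=X^c$, so (Q) follows from Step~1. It remains to prove (P) and to identify $M$.

For $t\notin J$, the variable $\Delta M_t=-\Delta A_t$ is both measurable with respect to $\F_{t-}$ and independent of it, so it is constant. These constants are locally summable, and we move them to $A$. Then the jump measure $\mu^M$ of $M$ outside $J$ has a deterministic compensator that charges no fixed time. It is therefore a Poisson random measure relative to $\Fi$ \cite[II.4.8]{JS}, and it a.s.\ does not charge a predictable subset of $\Omega\times(0,\infty)$ whose time sections are countable. The set $D=\{\Delta A\ne0\}$ is of this kind, so
\[
\mu^M=\1_{D^c}\,\mu .
\]

We claim that, for a.e.\ $u$, the set $D^u=\{(\omega,t):(\tau_u\omega,t)\in D\}$ is also predictable, up to an evanescent set. Indeed, the sets with this property form a $\sigma$-algebra. It contains the evanescent sets, by transfer. It contains $\Gamma\times(r,\infty)$ for $\Gamma\in\sigma(\xi_j:r_j\le r)$, because $\xi_j\circ\tau_u=\xi_j+f_j(u)$. These sets generate the predictable $\sigma$-algebra on $\Omega\times(0,\infty)$. By transfer $D^u$ also has countable sections, so $\mu^M$ does not charge $D^u$. In words, a jump that belongs to $M$ still belongs to $M$ after a shift.

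Fix $0\le a<b$ and $\varepsilon>0$. For $v\in U$ put
\[
\ell(\omega,v)=\int_{(a,b]\times\{|z|>\varepsilon\}}\1_{D^c}(\omega,t)\,\mu_v(dt,dz),\qquad k(\omega,v)=\ell(\tau_v\omega,v).
\]
By Lemma~\ref{jumps} and what we have just shown, for a.e.\ $(\omega,u)$,
\begin{equation}\label{mono1}
\ell(\tau_u\omega,v)\ge\ell(\omega,v)\quad\text{for $N$-a.e.\ }v .
\end{equation}
The Mecke formula in the variable $v$ turns this into
\begin{equation}\label{mono2}
k(\tau_u\omega,v)\ge k(\omega,v)\quad\text{for $\P\otimes\bar n\otimes n$-a.e.\ }(\omega,u,v).
\end{equation}

\medskip
\emph{Step 4}: We show that $k(\omega,v)$ does not depend on $\omega$. Let
\[
K=\int_U\ell(\cdot,v)\,N(dv),\qquad R=\int_Uk(\cdot,v)\,n(dv).
\]
Then $K=\mu^M((a,b]\times\{|z|>\varepsilon\})$ has a Poisson distribution, with mean $\lambda$ say, and $\E R=\lambda$ by \eqref{mecke}. By \eqref{mono1} and \eqref{mono2}, $K\circ\tau_v\ge k(\cdot,v)+K$ and $R\circ\tau_v\ge R$ a.e. Since $k$ is integer valued, two applications of \eqref{mecke} give
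\begin{align*}
\E K^2&=\int_U\E\big[k(\cdot,v)\,K\circ\tau_v\big]\,n(dv)\ge\lambda+\E[KR],\\
\E[KR]&=\int_U\E\big[k(\cdot,v)\,R\circ\tau_v\big]\,n(dv)\ge\E R^2 .
\end{align*}
But $\E K^2=\lambda+\lambda^2$, so $\E R^2\le(\E R)^2$ and $R$ is constant. Hence $R\circ\tau_u=R$ a.e., which forces equality in \eqref{mono2}. By Lemma~\ref{shift}(i), $k(\omega,v)=k(v)$ for a.e.\ $(\omega,v)$.

\medskip
\emph{Step 5}: Let $r_j\le a$ and $\theta\in\R$. Since $K$ is independent of $\F_a$, \eqref{mecke} gives
\[
\lambda\,\E e^{i\theta\xi_j}=\E\big[Ke^{i\theta\xi_j}\big]=\E e^{i\theta\xi_j}\int_Uk(v)e^{i\theta f_j(v)}\,n(dv).
\]
An infinitely divisible characteristic function has no zeros, and $\lambda=\int k\,dn$. Thus $\int k\,(1-\cos\theta f_j)\,dn=0$ for all $\theta$, so $f_j=0$ a.e.\ on $\{k>0\}$. It follows that $k=0$ a.e.\ on $\{\beta<a\}$, and by \eqref{mecke} that $\int_{\{\beta<a\}}\ell(\cdot,v)\,N(dv)=0$ a.s. Letting $a,b,\varepsilon$ run through the rationals, we conclude that a.s.\ every late jump occurs in $D$.

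No birth jump occurs in $D$, because $D$ is $\Gi$-predictable with countable sections and $\nu^b$ charges no fixed time. Therefore $\mu^M=\mu^b$ and $L=\1_{J^c}\Delta A$. This proves (P), the summability of $L$, and the statement on $\Delta M$. If $J$ is empty, \eqref{form} is the canonical representation \cite[II.2.34]{JS} of $M$, and $X^c$ is Gaussian because its bracket is deterministic.
\end{proof}

The next corollary explains why no conditions appear in \cite{BR12}. It applies to $\Gi$. It also applies to $\Fi^\Lambda$ when $\kappa(\{s\}\times V)=0$ for all $s$, since $N$ is then the jump measure of $\Lambda$. In the latter case $\F_{t-}=\F_t$, so (F) is trivial.

\begin{corollary}\label{full}
Suppose that $N|_{\{\beta\le t\}}$ is $\F_t$-measurable for every $t$. If $X$ is an $\Fi$-semimartingale, then {\rm(Q)} and {\rm(P)} hold.
\end{corollary}

\begin{proof}
For $t\in(i2^{-k},(i+1)2^{-k}]$, replace $\{\beta(u)<t\}$ by $\{\beta(u)\le i2^{-k}\}$ in the definition of $L_t$. This gives predictable processes that converge pointwise to $L$, proving (P).

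Let $r<t$, and let $E\subset\{\beta\le r\}$ have finite measure. Write $\Delta_i$ for increments along the $k$th partition of $[r,t]$, and let $e_i(u)$ be the sign of $\Delta_i\varphi_u$. The variables
\[
I_k=\1_{\{N(E)=1\}}\sum_i\Big(\int_Ee_i\,dN\Big)\Delta_iX
\]
are integrals of predictable processes bounded by $1$, so they are bounded in probability. By transfer, so are the $I_k\circ\tau_u$. On $\{N(E)=0\}\times E$ these equal $\sum e_i(u)\Delta_iX+\sum|\Delta_i\varphi_u|$, and the first sum is again bounded in probability. Hence $\varphi_u$ has finite variation on $[r,t]$ for a.e.\ $u\in E$. By \eqref{qv1}, $c(\cdot,u)$ is constant on $(\beta(u),\infty)$. It vanishes on $[0,\beta(u))$ and at $0$, and it is continuous, so it vanishes identically.
\end{proof}

When the noise has jumps of infinite variation, the criterion in the natural filtration is deterministic. This includes $\alpha$-stable noise with $1\le\alpha<2$.

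\begin{corollary}\label{infvar}
Let $X$ in \eqref{rep} be a semimartingale that is continuous in probability, and let $\int_{-1}^1|x|\,\rho_{(s,v)}(dx)=\infty$ $\kappa$-a.e. Then $X$ has a Stricker decomposition relative to $\Fi^X$ if and only if {\rm(Q)} holds and, for $\kappa$-a.e.\ $(s,v)$, the section $\phi(\cdot,s,v)$ has no jump strictly after $\inf\{t\ge0:\phi(t,s,v)\ne0\}$.
\end{corollary}

\begin{proof}
Here $J$ is empty, and the infimum is the birth time of $(s,v,x)$ in $\Fi^X$. If there are no later jumps, then $L=0$ and Theorem~\ref{main} applies. Conversely, a Stricker decomposition gives (Q) and $\sum_{r\le t}|L_r|<\infty$. This sum equals $\int|x|S_t(s,v)\,dN$, where $S_t(s,v)$ is the sum of the absolute values of the later jumps of the section up to time $t$. Its finiteness implies $\int1\wedge|x|S_t(s,v)\,dn<\infty$, and so $S_t=0$ $\kappa$-a.e.
\end{proof}

\section{Some criteria that do not depend on the filtration}\label{s-appl}

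We turn to Q2. In this section $X$ is continuous in probability, and we use two further conditions on its characteristics.
\begin{enumerate}
\item[(S)] For all $t$, $\ \int_U\big(1\wedge\sum_{\beta(u)<s\le t}|\Delta\varphi_u(s)|\big)\,n(du)<\infty$.
\item[(G)] There are no $t,\delta>0$, intervals $(a_k,b_k]\subset(0,t]$ with $b_k-a_k\to0$, and numbers $\sigma_k^2\ge\delta(b_k-a_k)$ such that $(X_{b_k}-X_{a_k})/\sigma_k$ converges in law to $N(0,1)$.
\end{enumerate}
Condition (S) is equivalent to $\sum_{s\le t}|L_s|<\infty$ a.s.\ for all $t$. For \eqref{rep} and $\Fi=\Fi^\Lambda$, it holds trivially if the sections are continuous on $[s_+,\infty)$. Condition (G) holds for every $\alpha$-stable process with $\alpha<2$, since a weak limit of $\alpha$-stable laws is $\alpha$-stable.

\begin{theorem}\label{free}
Let $X$ be continuous in probability and satisfy {\rm(G)}. The following are equivalent.
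\begin{enumerate}[\rm(a)]
\item $X$ is a semimartingale relative to some filtration, and {\rm(Q)} and {\rm(S)} hold.
\item $Z$ is well defined and $X-Z$ has finite variation.
\item $X$ is a semimartingale relative to $\Gi$.
\item $X$ has a Stricker decomposition relative to some linear filtration containing $\Fi$.
\end{enumerate}
In particular, under {\rm(G)}, {\rm(Q)} and {\rm(S)}, the semimartingale property is the same for all filtrations between $\Fi^X$ and $\Gi$.
\end{theorem}

\begin{proof}
That (b) implies (c) is clear, and (c) implies (d) by Corollary~\ref{full} and Theorem~\ref{main}. Enlarging a linear filtration can only decrease birth times, so late jumps remain late. Thus (d) implies (a) by Theorem~\ref{main}.

Assume (a) and work in $\Fi^X$, keeping $L$ and $Z$ as defined by $\Fi$. By Step~1, $\langle X^c\rangle=q$ is deterministic. We first show that $q=0$. Put $Y=X-X^c$, and write $Y(I)$ and $q(I)$ for increments over the intervals $I$ of the $k$th partition of $[0,t]$. Then $\sum_IY(I)^2\to\sum_{s\le t}(\Delta Y_s)^2$ in probability. The intervals containing finitely many given jump times contribute in the limit the squares of those jumps, while their $q(I)$ tend to $0$. Hence $\sum_Iq(I)\wedge Y(I)^2\to0$ in probability, and also in $L^1$, as the sum is at most $q(t)$. Suppose that $q(t)>0$ and put $\delta=q(t)/(2t)$. The intervals with $q(I)\ge\delta|I|$ have total $q$-mass at least $q(t)/2$. We can thus choose $I_k$ among them with $\E[1\wedge Y(I_k)^2/q(I_k)]\to0$. Since $X^c(I_k)$ has law $N(0,q(I_k))$, this contradicts (G).

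By (S), $\tilde X_t=Z_t+\sum_{s\le t}L_s$ is a $\Gi$-semimartingale with the same jumps as $X$, and
\[
\tilde X_t=\lim_{\varepsilon\to0}\Big(\sum_{s\le t}\Delta X_s\1_{\{|\Delta X_s|>\varepsilon\}}-\int_{(0,t]\times\{\varepsilon<|z|\le1\}}z\,d\nu^b\Big)
\]
in probability. So $\tilde X$ is adapted to $\Fi^X$ and is an $\Fi^X$-semimartingale. Quadratic variation does not depend on the filtration, so $\tilde X$ has no continuous martingale part in $\Fi^X$. Hence $X-\tilde X$ is a continuous semimartingale with no martingale part, and (b) follows.
\end{proof}

For a semimartingale, (Q) can fail only if the family of paths $\varphi_u$ is as large as that of Brownian paths. Let $\mathcal N(K,\varepsilon)$ be the least number of uniform balls of radius $\varepsilon$ in $D[0,t]$ that cover $K$.

\begin{proposition}\label{entropy}
Let $X$ be a semimartingale relative to some filtration. Each of the following implies {\rm(Q)}.
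\begin{enumerate}[\rm(i)]
\item For $n$-a.e.\ $u$, outside a closed countable set $\varphi_u$ has locally finite $p$-variation for some $p<2$.
\item For every $t$ there are countably many sets $K\subset D[0,t]$ with
\[
\liminf_{\varepsilon\to0}\varepsilon^2\log\mathcal N(K,\varepsilon)=0,
\]
such that $n$-a.e.\ $\varphi_u$ is, on $[0,t]$, the sum of an element of one of them and a function of finite variation.
\end{enumerate}
\end{proposition}

\begin{proof}
On an interval $[r,t]$, let $V^\varepsilon(x)=\sup\sum_i(|x(t_i)-x(t_{i-1})|-\varepsilon)_+$, the supremum being over all partitions. Then $V^{\varepsilon+\delta}(x+y)\le V^\varepsilon(x)+V^\delta(y)$. \L{}ochowski \cite[Theorem~1]{Lo} proved that $\varepsilon V^\varepsilon(X)\to C_t-C_r$ a.s.\ for every semimartingale, where $C=\langle X^c\rangle$. Write $C'=C_t-C_r$ and $c'=c(t,u)-c(r,u)$. By transfer and \eqref{qv2}, $\varepsilon V^\varepsilon(X+\varphi_u)\to C'+c'$ a.e. Therefore, for all $\lambda>0$,
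\[
\liminf_{\varepsilon\to0}\varepsilon V^\varepsilon(\varphi_u)\ge\frac{C'+c'}{\lambda+1}-\frac{C'}\lambda ,
\]
which is positive for large $\lambda$ if $c'>0$. So, for a.e.\ $u$ and all rational $r<t$,
\begin{equation}\label{tv}
\liminf_{\varepsilon\to0}\varepsilon V^\varepsilon(\varphi_u)=0\quad\text{on }[r,t]\qquad\Longrightarrow\qquad c(t,u)=c(r,u).
\end{equation}

In case (i), $(|z|-\varepsilon)_+\le\varepsilon^{1-p}|z|^p$ for $p\ge1$. By \eqref{tv}, the continuous function $c(\cdot,u)$ is locally constant outside a closed countable set, so it vanishes.

In case (ii), fix a rational $t$ and one of the sets $K$. Let $\varepsilon\to0$ along a sequence realizing the lower limit. For each center $x^j$ of a minimal cover, choose finitely many disjoint intervals on which $|\Delta_ix^j|>2\varepsilon$ and $\sum_i(|\Delta_ix^j|-2\varepsilon)\ge V^{2\varepsilon}(x^j)-1$. Put $H^j(y)=\sum_i\operatorname{sgn}(\Delta_ix^j)\Delta_iy$. If $y$ is within $\varepsilon$ of $x^j$, then $H^j(y)\ge V^{2\varepsilon}(x^j)-1\ge V^{4\varepsilon}(y)-1$. Hence, if $\varphi_u=y+g$ with $y\in K$ and $g$ of total variation $\Var(g)$,
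\begin{equation}\label{tv2}
V^{4\varepsilon}(\varphi_u)\le\max_j|H^j(\varphi_u)|+1+2\Var(g).
\end{equation}

We claim that $\varepsilon\max_j|H^j(X)|\to0$ in probability. Write $X=X_0+Y^\varepsilon+B^\varepsilon$, where $Y^\varepsilon$ is $X^c$ plus the compensated sum of the jumps of size at most $\varepsilon$. As $\varepsilon|z|\1_{\{|z|>\varepsilon\}}\le z^2$, dominated convergence in the canonical representation of $X$ gives $\varepsilon\Var(B^\varepsilon)\to0$ a.s. The jumps of $Y^\varepsilon$ are at most $2\varepsilon$, and $\langle Y^\varepsilon\rangle_t\le R$ for a finite random variable $R$ and all $\varepsilon\le1$. Bernstein's inequality \cite[Lemma~2.1]{vdG} states that a local martingale $Y$ with $Y_0=0$ and jumps at most $b$ satisfies $\P(|Y_t|\ge x,\langle Y\rangle_t\le m)\le2e^{-x^2/(2m+2bx)}$. Thus
\[
\P\Big(\varepsilon\max_j|H^j(Y^\varepsilon)|\ge\delta,\ R\le m\Big)\le2\,\mathcal N(K,\varepsilon)\exp\Big(-\frac{\delta^2\varepsilon^{-2}}{2m+4\delta}\Big)\to0 ,
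\]
which proves the claim. By transfer the claim also holds for $X+\varphi_u$. Subtracting, $\varepsilon\max_j|H^j(\varphi_u)|\to0$ for a.e.\ $u$ along a subsequence. Now \eqref{tv2} and \eqref{tv} give $c(t,u)=0$ for a.e.\ $u$ with $\varphi_u=y+g$ as above.
\end{proof}

\begin{remark}
Condition (ii) holds if $V\subset\R^d$ and the sections, with their jump at time $s$ removed, depend on $(s,v)$ in a locally H\"older way for the uniform norm. The covering numbers are then polynomial. The exponent $2$ in (ii) cannot be increased. Indeed, Brownian paths lie in H\"older balls of any order $a<1/2$, for which $\log\mathcal N(K,\varepsilon)=O(\varepsilon^{-1/a})$.
\end{remark}

We next show that a condition such as (G) is needed, by identifying the noises for which Q2 has a positive answer. Say that $\Lambda$ \emph{has a Gaussian limit} if, for some $t_0\ge0$, a sequence of integrals $\int_{(-\infty,t_0]\times V}f_k\,d\Lambda$ converges in law to $N(0,1)$. Let $w_k$, $k\ge0$, be the Walsh functions on $[0,1]$ in Paley order, and put $W_k(t)=\int_0^{t\wedge1}w_k$. The $w_k$ form an orthonormal basis, $|w_k|=1$, and $|W_k|\le1/k$. We use Kakutani's theorem \cite{Ka}: a product of absolutely continuous factors is absolutely continuous if their squared Hellinger distances are summable.

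\begin{theorem}\label{noise}
Let $\Lambda$ be symmetric, with $\kappa(\{s\}\times V)=0$ for all $s$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Lambda$ has no Gaussian limit.
\item Whenever $X$ in \eqref{rep} has sections continuous on $[s_+,\infty)$, satisfies {\rm(Q)}, and is a semimartingale relative to some filtration, it is a semimartingale relative to $\Fi^\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). A process as in (b) is continuous in probability, because $\Lambda$ is symmetric and $\Delta\phi(t,\cdot)=0$ $\kappa$-a.e.\ for each $t>0$. It satisfies (G) and (S), so Theorem~\ref{free} applies with $\Fi=\Fi^\Lambda$.

Suppose that (a) fails. Call $E\subset(-\infty,t_0]\times V$ \emph{good} if some sequence $\int_Ef_k\,d\Lambda$ converges in law to $N(0,1)$. For such a sequence, define measures on $E$ by
\[
dm_k=\Big(f_k^2\sigma^2+\int(xf_k)^2\wedge1\,\rho(dx)\Big)\,d\kappa .
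\]
Convergence to $N(0,1)$ means that $m_k(E)\to1$ and that the L\'evy measures tend to $0$ outside each neighborhood of the origin. So every $E'\subset E$ with $\limsup m_k(E')>0$ is good. If $E$ could not be split into two good sets, then $m_k(E')$ would converge to $0$ or $1$ for every $E'$. By the Vitali--Hahn--Saks theorem the limit would be a measure, and it would be carried by one slice $\{s\}\times V$. This is impossible, as no $m_k$ charges a slice. Hence there are disjoint good sets $E_{k,j}$, $k\ge0$, $j\ge1$.

Let $g,g'$ be independent standard normal variables, independent of $\Lambda$. By Scheff\'e's lemma we can choose $\xi_{k,j}=\int_{E_{k,j}}f_{k,j}\,d\Lambda$ so close in law to $N(0,1)$ that $\P(|\xi_{k,j}|>j)\le2j^{-2}$ and the total variation distance between the laws of $\xi_{k,j}+g$ and $g'+g$ is at most $2^{-k-j}$. Put
\[
\zeta_k=\sum_{j\ge1}2^{-j/2}\xi_{k,j},\qquad S_{k,m}=\sum_{j\le m}2^{-j/2}\xi_{k,j}+2^{-m/2}g .
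\]
The laws of $S_{k,m-1}$ and $S_{k,m}$ are at distance at most $2^{-k-m}$. Hence the law of $\zeta_k$ has a density and is within $2^{-k}$ of $N(0,1)$. By Kakutani's theorem, the law of $(\zeta_k)$ is absolutely continuous with respect to that of an i.i.d.\ normal sequence. Therefore
\[
X_t=\sum_k\zeta_kW_k((t-t_0)_+)
\]
converges uniformly, and its law is absolutely continuous with respect to that of a Brownian motion run during $[t_0,t_0+1]$. So $X$ is a semimartingale in $\Fi^X$ and has infinite variation. It is $\F^\Lambda_{t_0}$-measurable, so it is not an $\Fi^\Lambda$-semimartingale. Finally, by independence and symmetry, $X$ has the form \eqref{rep} with kernel $2^{-j/2}f_{k,j}W_k((t-t_0)_+)$ on $E_{k,j}$ and zero elsewhere. The sections are Lipschitz, so (Q) holds and (b) fails.
\end{proof}

\begin{corollary}[Stable processes]\label{stable}
Let $\Lambda$ be symmetric $\alpha$-stable, $0<\alpha<2$, with control measure $\kappa$ charging no slice. Let $X$ in \eqref{rep} be \ca, with sections that are continuous on $[s_+,\infty)$ and satisfy {\rm(i)} or {\rm(ii)} of Proposition~\ref{entropy}. Then $X$ is a semimartingale relative to some filtration if and only if the integral \eqref{M} exists and $X-M$ has finite variation. For $\alpha>1$, this holds if and only if, for all $t$,
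\[
\int_{(0,t]\times V}|\phi(s,s,v)|^\alpha\,\kappa(ds,dv)<\infty\quad\text{and}\quad\sup\sum_i\|\psi_{t_i}-\psi_{t_{i-1}}\|_{L^\alpha(\kappa)}<\infty ,
\]
where $\psi_t(s,v)=\phi(t,s,v)-\phi(s,s,v)\1_{\{0<s\le t\}}$ and the supremum is over the partitions of $[0,t]$.
\end{corollary}

\begin{proof}
For $\Fi=\Fi^\Lambda$ we have $Z=M$, so the first statement follows from Proposition~\ref{entropy} and Theorem~\ref{free}. The total variation of $X-M$ on $[0,t]$ is the supremum of countably many jointly stable variables. For $\alpha>1$, such a supremum is a.s.\ finite if and only if it is integrable \cite[Section~10.5]{ST}. Since $X_t-M_t=\int\psi_t\,d\Lambda$, its mean is a constant multiple of the displayed supremum.
\end{proof}

\begin{example}[Harmonizable fractional stable motion]
Let
\[
X_t=\operatorname{Re}\int_\R(e^{itv}-1)|v|^{-H-1/\alpha}\,\Lambda'(dv),
\]
where $\Lambda'$ is a complex isotropic $\alpha$-stable random measure with Lebesgue control, $0<\alpha<2$ and $0<H<1$. The paths $\varphi_u$ are smooth. If $X$ were a semimartingale relative to some filtration, Theorem~\ref{free} would show that it has finite variation. It would then be a.s.\ differentiable at some fixed $t$. But $(X_{t+h}-X_t)/h$ has the law of $h^{H-1}X_1$. So $X$ is not a semimartingale in any filtration, even for $H=1/2$.
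\end{example}

\begin{example}[Volterra processes]
Let $X_t=\int_0^t\phi(t,s)\,dY_s$, where $Y$ is a symmetric L\'evy process with no Gaussian part and L\'evy measure $\rho\ne0$. Assume that, for some $C,r_0>0$,
\[
\int_{|x|\le r}x^2\,\rho(dx)\le Cr^2\rho(|x|>r),\qquad r\le r_0 ,
\]
as holds for tempered stable, normal inverse Gaussian and variance gamma noise. Then there is no Gaussian limit. Indeed, if $\int_0^{t}f_k\,dY\to N(0,1)$, then $\int_0^{t}\rho(|xf_k(s)|>\varepsilon)\,ds\to0$ for all $\varepsilon$, so $f_k\to0$ in measure. Consider $\int_0^t\int(xf_k(s))^2\wedge1\,\rho(dx)\,ds$, which should tend to $1$. The part where $|f_k|\le1/r_0$ tends to $0$ by dominated convergence. The rest is at most $(C+1)\int_0^{t}\rho(|xf_k(s)|>1)\,ds$, which also tends to $0$. Thus, for kernels as in Corollary~\ref{stable}, $X$ is a semimartingale relative to some filtration if and only if it is one relative to $\Fi^Y$, and then the theorem of \cite{BR12} applies.
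\end{example}

Our last example shows what can happen when (G) fails. It combines the effect found in \cite{Ch}, that Brownian noise can hide a rough signal, with the detection threshold for sparse Gaussian mixtures \cite{In}.

\begin{example}[Convolution roots]\label{roots}
Let $B$ be a Brownian motion and let $N_k$, $k\ge2$, be Poisson variables with means $\lambda_k=\theta/k$, all independent. Put $a_k=\sqrt{2\log k}$ and
\[
X^\theta_t=\sqrt\theta\,B_{t\wedge1}+\sum_{k\ge2}a_kN_kW_k(t),\qquad\theta>0 .
\]
The series converges uniformly, since $\sum a_k\lambda_k/k<\infty$. The processes $X^\theta$ are continuous and infinitely divisible, and their laws form a convolution semigroup. We claim that $X^\theta$ is a semimartingale in its natural filtration for $\theta>1$, and in no filtration for $\theta<1$. Thus $X^{3/2}$ is a semimartingale whose convolution square root is not.

The Walsh coefficients $\int w_k\,dX^\theta=\sqrt\theta g_k+a_kN_k$, with $g_k$ standard normal, are independent and determine the path. Let $\theta>1$. Relative to $N(0,\theta)$, the $k$th coefficient has density $p_k=e^{-\lambda_k}(1+\lambda_k\eta_k)+R_k$. Here $\eta_k$ is the density of $N(a_k,\theta)$, $R_k\ge0$, and $\E R_k\le\lambda_k^2$, expectations being under $N(0,\theta)$. Fix $1<p<\theta\wedge2$. Since $(\sqrt{1+x}-1)^2\le x^p$,
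\[
\E(\sqrt{p_k}-1)^2\le6\lambda_k^2+3\lambda_k^p\,\E\eta_k^p=6\lambda_k^2+3\theta^pk^{-1-(p-1)(1-p/\theta)} .
\]
This is summable. By Kakutani's theorem, the law of $X^\theta$ is absolutely continuous with respect to that of $\sqrt\theta B_{\cdot\wedge1}$, so $X^\theta$ is a semimartingale.

Let $\theta<1$, and suppose that $X^\theta$ is a semimartingale. On $[0,1]$, Parseval's identity gives $Q_m(X^\theta)=2^{-m}\sum_{k<2^m}(\int w_k\,dX^\theta)^2\to\theta$ in probability. So the martingale part $Y$ has $\langle Y\rangle_1=\theta$, and $\P(|\int w_k\,dY|>x)\le2e^{-x^2/(2\theta)}$. The coefficients of the finite variation part are bounded in $k$. By the Borel--Cantelli lemma, $\limsup_k|\int w_k\,dX^\theta|/a_k\le\sqrt\theta<1$. However, the independent events $\{N_k\ge1,\,g_k\ge0\}$ occur infinitely often, so this upper limit is at least $1$. This contradiction proves the claim.
\end{example}

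\end{document}
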